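\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}%
 {\begin{trivlist}\item[]{\bf Proof }}%
 {\hspace*{\fill}$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Set}{{\bf Set}}
\newcommand{\op}{^{\rm op}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Onn}{\Omega_{\neg\neg}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}

\begin{document}

\title{\bf De Morgan's law and the Theory of Algebras\\ over a Commutative Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the DeMorganization (the largest dense De Morgan subtopos) of
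the classifying toposes for fields, integral domains, local rings and
nonzero algebras over an arbitrary commutative ring. The case of fields
over $\ZZ$ is a theorem of Caramello and Johnstone. Over a Noetherian
ring, the DeMorganization of the Zariski topos is the topos of functors on
finitely generated Artinian local algebras. We also describe the
DeMorganization of every geometric theory over a countable signature, and
answer a question of Caramello and Johnstone about the Gleason cover.
\end{abstract}

\section*{Introduction}

Caramello \cite{caramello} proved that among the dense subtoposes of a
topos which satisfy De Morgan's law there is a largest, its {\em
DeMorganization}. She and Johnstone \cite{cj} computed it for the
classifying topos of fields: it classifies the algebraic extensions of the
fields $\FF_p$. Few other examples have been worked out since. Arrieta
\cite{arrieta} showed that the DeMorganization of a metrizable locale
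without isolated points is its Booleanization. Caramello and Chamoun
\cite{cc} have studied criteria for a theory to be De Morgan, in terms of
amalgamation. For the Zariski topos, the Booleanization has been described
by Blechschmidt (\cite{blech}, 21.6), but we know of no description of the
DeMorganization.

Our main result, Theorem \ref{main}, extends the theorem of \cite{cj} in
two respects. The base $\ZZ$ is replaced by any commutative ring $A$, and
the theory of fields by any geometric theory of nonzero $A$-algebras which
holds in all algebraically closed fields over $A$. The DeMorganization
then classifies the models $B$ such that $B$ is algebraic over $A$ and
$B\otimes_AQ$ is connected, where $Q$ is the complete ring of quotients of
the universal von Neumann regular $A$-algebra. For fields over $\ZZ$ the
second condition says that the characteristic is nonzero. An example shows
that in general it is not a condition on the kernel of $A\to B$ at all.

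Section 1 shows that De Morgan's law forces algebraicity, and section 2
proves the main theorem. Section 3 treats Noetherian rings, where the
answer is a functor category. Section 4 extends the theorem of \cite{cj}
in a different direction, to all geometric theories over a countable
signature; the lemma used there also removes the hypothesis on isolated
points from Arrieta's theorem. In section 5 we answer, in the negative,
the question with which \cite{cj} ends. The device of splitting an
infinite set of points into two infinite halves, which recurs throughout,
is taken from \cite{cj}. We assume the axiom of choice.

\section{Theories of Algebras are not De Morgan}

Fix a nonzero commutative ring $A$. By an {\em algebra\/} we mean a
commutative unital $A$-algebra, and $\cal C$ denotes the category of
nonzero finitely presented algebras. The topos ${\cal E}_A=[{\cal
C},\Set]$ classifies nonzero algebras, and its generic model $G$ is the
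forgetful functor. Its subtoposes correspond to the quotients of this
theory, and also to the Grothendieck topologies on ${\cal C}\op$, whose
covers we regard as cosieves in $\cal C$.

We call a quotient theory {\em dense\/} if its classifying topos is dense
in ${\cal E}_A$, that is, if no object of $\cal C$ is covered by the empty
cosieve. Every object of $\cal C$ maps to an algebraically closed field,
so a theory satisfied by all algebraically closed fields over $A$ is
dense. Examples are the theories of local algebras (classified by the
Zariski topos of $A$), of integral domains, of fields and of algebraically
closed fields over $A$.

We need two facts from \cite{caramello} (1.3 and 1.5). The DeMorganization
of a topos is given by the least topology for which $2\to\Onn$ is dense;
and the DeMorganization of a dense subtopos is its intersection with the
DeMorganization of the whole. We write $M$ for the topology on ${\cal
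C}\op$ which defines the DeMorganization of ${\cal E}_A$.

For any ring $R$, let $X(R)$ be $\Spec R$ with the constructible topology.
This is a Stone space, with a base of clopen sets $Z(f_1,\ldots,f_n)\cap
D(g)$, where $Z$ denotes the common zero set and $D(g)$ the complement of
$Z(g)$. By Chevalley's theorem (\cite{ega}, 1.8.4), a finitely presented
homomorphism sends constructible sets to constructible sets. So every
$h\colon R\to S$ in $\cal C$ induces an {\em open\/} continuous map
$X(h)\colon X(S)\to X(R)$, whose image $\im h$ is a nonempty clopen set.
For $U$ open in $X(R)$, we write $\neg U$ for the complement of its
closure $\overline U$, and we define the cosieve
$$T_U=\{h\colon R\to S\mid \im h\subseteq U\}\ .$$
The pullback of $T_U$ along $h$ is $T_{X(h)^{-1}U}$.

\begin{lemma}\label{regular}
The assignment $U\mapsto T_U$ is an isomorphism, natural in $R$, from the
Boolean algebra of regular open subsets of $X(R)$ to $\Onn(R)$.
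\end{lemma}

\begin{proof}
For a cosieve $\Sigma$ on $R$, let $|\Sigma|$ be the open set
$\bigcup_{k\in\Sigma}\im k$. Two morphisms $h\colon R\to S$ and $k\colon
R\to S'$ can be completed to a commutative square in $\cal C$ iff
$S\otimes_RS'\neq0$, and this holds iff $\im h$ meets $\im k$. Since $\im
h$ is open, it follows that $\neg\Sigma=T_{\neg|\Sigma|}$. Also $|T_U|=U$,
because a nonempty basic set $Z(f_1,\ldots,f_n)\cap D(g)$ is the image of
$R\to R[1/g]/(f_1,\ldots,f_n)$. So $U\mapsto T_U$ is an order-embedding,
and the cosieves of the form $\neg\Sigma$ are exactly the $T_U$ with $U$
regular.
\end{proof}

It follows that $M$ is generated by the cosieves $T_U\cup T_{\neg U}$ with
$U$ regular. We shall obtain all the further covers we need from the next
lemma.

\begin{lemma}\label{cover}
Let $U$ and $U'$ be disjoint open subsets of $X(R)$, and let $(W_i)$ be a
family of open sets whose union contains every point outside $\overline
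U\cap\overline{U'}$. Then $\bigcup_iT_{W_i}$ is $M$-covering.
\end{lemma}

\begin{proof}
Suppose first that the $W_i$ cover $X(R)$, and refine them to a finite
cover by clopen sets $K_j$. The cosieve $\bigcap_j(T_{K_j}\cup T_{\neg
K_j})$ is $M$-covering. It is contained in $\bigcup_jT_{K_j}$, because
$\im h$ is never empty.

In general, $\neg U$ misses $\overline U$ and $\neg\neg U$ misses
$\overline{U'}$. So if $h\colon R\to S$ belongs to the covering cosieve
$T_{\neg U}\cup T_{\neg\neg U}$, the sets $X(h)^{-1}W_i$ cover $X(S)$. By
the first case the pullback of $\bigcup_iT_{W_i}$ along $h$ is covering,
and the result follows by transitivity.
\end{proof}

Write $a_f$ for the leading coefficient of a nonzero polynomial $f\in
A[t]$. We call an algebra, in any Grothendieck topos, {\em algebraic\/} if
it satisfies
$$\Big(\top\vdash_x\bigvee_{0\neq f\in A[t]}
\big((f(x)=0)\wedge(\exists y)(a_fy=1)\big)\Big)\ .$$
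For a field $K$ in $\Set$, this says that $K$ is algebraic over the
residue field $\kappa(\fp)$ of the kernel $\fp$ of $A\to K$.

\begin{lemma}\label{alg}
The generic algebra becomes algebraic in the DeMorganization of
${\cal E}_A$.
\end{lemma}

\begin{proof}
Divide the prime numbers into two disjoint infinite sets $P$ and $P'$, and
define open subsets of $X(A[x])$ by
$$U=\bigcup_{\ell\in P}Z(x^\ell-1)\cap D(x-1)\ ,\qquad
U'=\bigcup_{\ell\in P'}Z(x^\ell-1)\cap D(x-1)\ .$$
They are disjoint, since an element of a field has at most one
multiplicative order. Consider the fibre $\Spec\kappa(\fp)[x]$ over a
prime $\fp$ of $A$. It contains a point at which $x$ has order $\ell$ for
each prime $\ell$ other than the characteristic, so it meets both $U$ and
$U'$ in infinite sets. But a constructible set containing the generic
point of the fibre contains all but finitely many of its points. Hence
this generic point lies in $\overline U\cap\overline{U'}$.

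Every other point of the fibre lies in one of the sets $W_f=Z(f(x))\cap
D(a_f)$, as we see by clearing denominators in its minimal polynomial. By
Lemma \ref{cover}, $\bigcup_fT_{W_f}$ is $M$-covering. If $h\colon A[x]\to
S$ belongs to $T_{W_f}$, then $a_f$ is invertible in $S$ and $f(h(x))$ is
nilpotent. So $h(x)$ is a root of some power of $f$, whose leading
coefficient is invertible in $S$. Since $G$ is represented by $A[x]$, this
establishes the sequent.
\end{proof}

\begin{proposition}
If a geometric theory of nonzero algebras is satisfied by all
algebraically closed fields over $A$, its classifying topos is not De
Morgan.
\end{proposition}

\begin{proof}
Otherwise the classifying topos, being dense, would lie in the
DeMorganization of ${\cal E}_A$, and all its points would be algebraic.
The algebraic closure of $\kappa(\fp)(t)$ is a point which is not.
\end{proof}

\section{The DeMorganization of a Theory of Algebras}

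Let $A^\sharp$ be the universal von Neumann regular $A$-algebra. We recall
from \cite{olivier} that the map $\Spec A^\sharp\to X(A)$ is a
homeomorphism inducing isomorphisms of residue fields. So each clopen set
$V\subseteq X(A)$ determines a direct factor $A_V$ of $A^\sharp$. By a
{\em partition\/} of a Stone space we mean a family of disjoint nonempty
clopen sets whose union is dense. Partitions are directed by refinement,
and we put
$$Q_{\cal V}=\prod_{V\in{\cal V}}A_V\ ,\qquad
Q=\varinjlim_{\cal V}Q_{\cal V}\ ,$$
where $\cal V$ runs over the partitions of $X(A)$. This is the complete
ring of quotients of $A^\sharp$ in the sense of \cite{lambek}, though we
shall use only the displayed formula. If the isolated points of $X(A)$ are
dense, they form a finest partition, and $Q$ is the product of their
residue fields. Thus $Q=A$ when $A$ is a field, and $Q=\prod_p\FF_p$ when
$A=\ZZ$.

A ring in a topos is {\em connected\/} if the map from $2$ to its object
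of idempotents, which picks out $0$ and $1$, is an isomorphism. Inverse
image functors preserve objects of idempotents, and they preserve tensor
products with the constant algebra $Q$. So connectedness of $B\otimes_AQ$
is a geometric condition on $B$. For the generic algebra, the object of
idempotents of $G\otimes_AQ$ is the functor $I$ sending $R$ to the set of
idempotents of $R\otimes_AQ$. Our plan is to compare $I$ with $\Onn$.

Let $R\in{\cal C}$, and write $\pi$ for the open map $X(R)\to X(A)$. For
each clopen $V$, the map $X(R\otimes_AA_V)\to\pi^{-1}V$ is continuous, and
it is bijective because $A$ and $A^\sharp$ have the same residue fields.
It is therefore a homeomorphism. An element $e\in I(R)$ comes from an
idempotent of $R\otimes_AQ_{\cal V}$ for some $\cal V$. This has
components $e_V\in R\otimes_AA_V$, and each $e_V$ determines the clopen
set $[e_V]\subseteq\pi^{-1}V$ on which it equals $1$. Using Lemma
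\ref{regular}, we define
$$\theta_R(e)=\neg\neg\bigcup_{V\in{\cal V}}[e_V]\ \in\ \Onn(R)\ .$$
Passing to a finer partition only intersects the union with a dense open
set, since $\pi$ is open; so $\theta_R$ is well defined. Inverse image
along an open continuous map commutes with $\neg$, so we obtain a natural
transformation $\theta\colon I\to\Onn$. It sends $0$ to $\emptyset$ and
$1$ to $X(R)$. In other words, the composite
$$2\longrightarrow I\stackrel{\theta}{\longrightarrow}\Onn$$
is the canonical map.

\begin{lemma}\label{sheets}
Let $\pi\colon Y\to X$ be an open continuous map of Stone spaces whose
fibres have bounded finite size, and let $W\subseteq Y$ be a dense open
set. Then $X$ has a partition $\cal V$ such that $\pi^{-1}V\subseteq W$
for all $V\in{\cal V}$.
\end{lemma}

\begin{proof}
By Zorn's lemma, it is enough to find a nonempty clopen $V$ with
$\pi^{-1}V\subseteq W$ inside any given nonempty clopen $V_0$. Choose a
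point of $V_0$ whose fibre has the largest size $n$ occurring over $V_0$.
Choose disjoint clopen neighbourhoods $K_1,\ldots,K_n$ of the points of
this fibre, and put $V_1=V_0\cap\bigcap_i\pi(K_i)$, a nonempty clopen set.
By maximality of $n$, each fibre over $V_1$ consists of exactly one point
from each $K_i$. So $\pi^{-1}V_1$ is the union of $n$ clopen sheets, each
mapped homeomorphically onto $V_1$. The part of $W$ in each sheet has
dense open image in $V_1$, and we may take for $V$ any nonempty clopen
subset of $V_1$ contained in all these images.
\end{proof}

\begin{lemma}\label{finite}
If $R\in{\cal C}$ is a finite $A[1/a]$-algebra for some $a\in A$, then
$\theta_R$ is bijective.
\end{lemma}

\begin{proof}
Being finite and finitely presented as an $A[1/a]$-algebra, $R$ is
finitely presented as an $A[1/a]$-module (\cite{ega}, 1.4.7). Since
$A^\sharp$ is regular, $A^\sharp[1/a]$ is a direct factor of it, and so
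$R\otimes_AA^\sharp$ is a finitely presented $A^\sharp$-module. Tensoring
with such a module preserves products, whence
$$R\otimes_AQ_{\cal V}\ \cong\ \prod_{V\in{\cal V}}R\otimes_AA_V\ .$$
Each factor is finite over a regular ring, so it has Krull dimension at
most zero, and its Zariski and constructible topologies coincide. Its
idempotents therefore correspond bijectively to the clopen subsets of
$\pi^{-1}V$. Thus an idempotent of $R\otimes_AQ_{\cal V}$ is the same
thing as a choice of one clopen subset of each $\pi^{-1}V$.

We can recover these subsets from $\theta_R(e)$, because
$\theta_R(e)\cap\pi^{-1}V=[e_V]$. Any two elements of $I(R)$ can be
represented over the same partition, so $\theta_R$ is injective.

Now let $U\subseteq X(R)$ be regular open. The sizes of the fibres of
$\pi$ are bounded by the number of generators of $R$ as an
$A[1/a]$-module. So Lemma \ref{sheets} gives a partition $\cal V$ with
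$\pi^{-1}V\subseteq U\cup\neg U$ for all $V\in{\cal V}$. The sets
$U\cap\pi^{-1}V$ are then clopen, and they define an idempotent $e$. Their
union is dense in $U$, so $\theta_R(e)=U$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $A$ be a nonzero commutative ring and $\TT$ a dense theory of
$A$-algebras. The DeMorganization of the classifying topos for $\TT$
classifies those models $B$ of $\TT$ for which $B$ is algebraic and
$B\otimes_AQ$ is connected.
\end{theorem}

\begin{proof}
Since DeMorganization commutes with restriction to dense subtoposes, we
may suppose that $\TT$ is the theory of all nonzero algebras. We must show
that a topology $J$ contains $M$ iff the associated $J$-sheaf of $G$
satisfies the two conditions. By Lemma \ref{alg}, either side of this
equivalence implies that $G$ becomes algebraic in $J$-sheaves; so we may
assume that it does.

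Let $R\in{\cal C}$ have generators $x_1,\ldots,x_n$. Applying the
algebraicity sequent to each $x_i$ and intersecting the resulting covers,
we find that $R$ is $J$-covered by the morphisms
$$R\longrightarrow R[1/a]/(f_1(x_1),\ldots,f_n(x_n))\ ,\qquad
a=a_{f_1}\cdots a_{f_n}\ ,$$
which have nonzero codomain. Each codomain is finite over $A[1/a]$, so
$\theta$ is bijective there by Lemma \ref{finite}. Hence $\theta$ is
locally injective and locally surjective, and $J$-sheafification inverts
it. Consequently $J$-sheafification inverts $2\to\Onn$ iff it inverts
$2\to I$. The first statement says that $J\supseteq M$, and the second
that $G\otimes_AQ$ becomes connected.
\end{proof}

When $A$ is a field, we see that the DeMorganization of the theory of
field extensions of $A$ is the theory of algebraic extensions. When
$A=\ZZ$, a field $K$ of characteristic $p$ has $K\otimes Q=K$. In
characteristic zero, on the other hand, any infinite and co-infinite set
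of primes gives a nontrivial idempotent of $K\otimes Q$. This agrees with
\cite{cj}.

These two cases might suggest that, for algebraic fields, connectedness of
$K\otimes_AQ$ depends only on the kernel of $A\to K$. Here is an example
in which it does not. Let $A$ be the smallest subring of $\prod_p\FF_p$
which contains all the idempotents and is closed under the quasi-inverse
operation. Then $A^\sharp=A$, the space $X(A)$ consists of the
ultrafilters on the set of primes, and $Q=\prod_p\FF_p$. At a
non-principal ultrafilter $\cal U$, the residue field of $A$ is the prime
field $\QQ$ of the ultraproduct $F_{\cal U}$ of the $\FF_p$. Let
$f\in\ZZ[t]$ be monic and irreducible, and make $K=\QQ[t]/(f)$ into an
algebra by means of this residue map. Then
$$K\otimes_AQ\ \cong\ F_{\cal U}[t]/(f)\ .$$
Since $f$ is separable, \L o\'s's theorem shows that $K$ is a point of the
DeMorganization iff $f$ is irreducible modulo $p$ for $\cal U$-almost all
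$p$. So $\QQ$ is a point for every $\cal U$, whereas $\QQ(i)$ is a point
only when $\cal U$ contains the set of primes congruent to $3$ modulo $4$.

\section{The DeMorganization of the Zariski Topos}

When $A$ is Noetherian, so is every object of $\cal C$, and the topology
$M$ can be written down directly. If $R$ is Noetherian, every
Zariski-closed set is clopen in $X(R)$, and the sets $Z(\fp)\cap D(g)$
with $g\notin\fp$ form a neighbourhood base at $\fp$.

\begin{lemma}\label{split}
Let $R$ be Noetherian and $\fp$ a non-isolated point of $X(R)$. Then there
are disjoint open sets $U$ and $U'$ with $\fp\in\overline
U\cap\overline{U'}$.
\end{lemma}

\begin{proof}
Let $E$ be the set of isolated points of $X(R)$ lying in $Z(\fp)$. If
$g\notin\fp$ and $\fq$ is a maximal member of $Z(\fp)\cap D(g)$, then
$Z(\fq)\cap D(g)=\{\fq\}$, so $\fq\in E$. Thus $E$ is Zariski-dense in
$Z(\fp)$.

Call an infinite subset of $E$ {\em uniform\/} if all its infinite subsets
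have the same Zariski closure. By the descending chain condition on closed
sets, every infinite subset of $E$ contains a uniform one. So a maximal
disjoint family $(F_j)$ of uniform sets omits only finitely many points of
$E$. These points differ from $\fp$ and $Z(\fp)$ is irreducible, so
$\bigcup_jF_j$ is still Zariski-dense in $Z(\fp)$.

Divide each $F_j$ into two infinite halves, and let $U$ and $U'$ be the
unions of the first and second halves. They are open, since they consist
of isolated points. By uniformity both are Zariski-dense in $Z(\fp)$, so
both meet every neighbourhood of $\fp$.
\end{proof}

Let ${\cal A}\subseteq{\cal C}$ be the full subcategory of Artinian local
algebras, and ${\cal K}\subseteq{\cal A}$ the full subcategory of fields.

\begin{theorem}
Let $A$ be Noetherian. The DeMorganizations of ${\cal E}_A$ and of the
Zariski topos of $A$ are both equivalent to $[{\cal A},\Set]$. The
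DeMorganization of the classifying topos for fields over $A$ is equivalent
to $[{\cal K},\Set]$.
\end{theorem}

\begin{proof}
Let $\Sigma_R$ be the cosieve generated by all morphisms from $R$ to
objects of $\cal A$. The cosieves containing $\Sigma_R$ are the covers for
a topology $N$, whose topos of sheaves is $[{\cal A},\Set]$ by the
Comparison Lemma (\cite{elephant}, C2.2.3). We claim that $M=N$.

If $h\colon R\to S$ has $S\in{\cal A}$, then $\im h$ is an open singleton,
so it lies in $U$ or in $\neg U$ for every open $U$. Hence $M\subseteq N$.
Conversely, we must show that the $M$-closure $\overline{\Sigma_R}$ is the
maximal cosieve. Note first that $T_{\{\fq\}}\subseteq\Sigma_R$ for any
isolated point $\fq$. For we have $\{\fq\}=Z(\fq)\cap D(g)$ for some $g$,
and any member of $T_{\{\fq\}}$ factors through one of the Artinian local
algebras $(R/\fq^n)[1/g]$.

We now prove by Noetherian induction that
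$T_C\subseteq\overline{\Sigma_R}$ for every Zariski-closed set $C$. Let
$(W_i)$ consist of the proper Zariski-closed subsets of $C$, the open
singletons, and the complement of $C$. These sets cover all of $X(R)$,
except possibly for a non-isolated generic point of $C$. By Lemmas
\ref{split} and \ref{cover}, the cosieve $\Theta=\bigcup_iT_{W_i}$ is
$M$-covering. But $T_C\cap\Theta\subseteq\overline{\Sigma_R}$, by the
inductive hypothesis and the previous paragraph; so
$T_C\subseteq\overline{\Sigma_R}$. The case $C=\Spec R$ gives $M=N$.

The generic algebra in $[{\cal A},\Set]$ is local, so this topos already
lies inside the Zariski topos, and is its DeMorganization too. Finally,
the theory of fields is obtained by covering each $R$ by $R/(x)$ and
$R[1/x]$, for each $x\in R$. Applying this to generators of the maximal
ideal, we cover each object of $\cal A$ by its residue field. Conversely,
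all these covers, like those of $N$, contain every morphism to an object
of $\cal K$. So the intersection of $[{\cal A},\Set]$ with the classifying
topos for fields is $[{\cal K},\Set]$.
\end{proof}

For $A=\ZZ$ the objects of $\cal K$ are the finite fields, and we recover
the description given in \cite{cj}. The objects of $\cal A$ are the finite
local rings. So the DeMorganization of the classical Zariski topos is the
topos of set-valued functors on finite local rings.

\section{Theories over a Countable Signature}

We now leave commutative algebra. A family of elements of a frame is {\em
discrete\/} if there is a cover each of whose members meets at most one
member of the family. The members of a discrete family are disjoint, their
double negations again form a discrete family, and the join of a discrete
family of complemented elements is complemented. A base is {\em
$\sigma$-discrete\/} if it is a countable union of discrete families;
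every countable base is an example.

The conclusion of the next lemma is the property which Arrieta \cite{ied}
calls infinite extremal disconnectedness. The proof is related to the
inductive construction for metric locales in \cite{arrieta}, but it is
carried out inside a De Morgan frame and needs no separation axiom.

\begin{lemma}\label{ied}
Let $L$ be a De Morgan frame with a $\sigma$-discrete base. If
$\bigvee_iu_i$ is dense in $L$, then $\bigvee_i\neg\neg u_i=1$.
\end{lemma}

\begin{proof}
Put $u=\bigvee_i\neg\neg u_i$. Call an element {\em small\/} if it is
complemented and lies below $u$, and {\em bad\/} if it does not lie below
$u$. Since $u$ is a dense join of small elements, every nonzero element
meets a small one. If $b$ is bad and $c$ is small, then $b\wedge\neg c$ is
bad, and in particular nonzero.

Write the base as $\bigcup_{k\geq0}{\cal B}_k$ with each ${\cal B}_k$
discrete. We construct increasing sequences of small elements $s_k$ and
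$t_k$ with $s_k\wedge t_k=0$, starting from $s_0=t_0=0$. Given $s_k$ and
$t_k$, let $r=\neg(s_k\vee t_k)$. For each bad $b\in{\cal B}_k$, choose a
small $c$ meeting $b\wedge r$, and then a small $c'$ meeting $b\wedge
r\wedge\neg c$. The elements
$$v_b=\neg\neg b\wedge r\wedge c\ ,\qquad
w_b=\neg\neg b\wedge r\wedge\neg c\wedge c'$$
are small and disjoint, and both meet $b$. Since the $\neg\neg b$ form a
discrete family, $s_{k+1}=s_k\vee\bigvee_bv_b$ and
$t_{k+1}=t_k\vee\bigvee_bw_b$ are again small and disjoint.

Let $s=\bigvee_ks_k$ and $t=\bigvee_kt_k$. Every bad member of the base
meets both $s$ and $t$, so $\neg s\leq u$ and $\neg t\leq u$. But $s\wedge
t=0$, and De Morgan's law gives $1=\neg s\vee\neg t\leq u$.
\end{proof}

Before applying this to theories, we note that it settles a question left
open at the end of \cite{arrieta}, where the following is proved for
locales without isolated points.

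\begin{corollary}
The DeMorganization of any metrizable locale is its Booleanization.
\end{corollary}

\begin{proof}
A metrizable locale is regular and has a $\sigma$-discrete base
(\cite{pp}, Chapter XI), and both properties pass to sublocales. So in the
DeMorganization each dense element $u\vee\neg u$ is a join of
$\neg\neg$-closed elements, and it equals $1$ by Lemma \ref{ied}.
\end{proof}

Let $\TT$ be any geometric theory, and let $L_{\vec x}$ be the frame of
geometric formulae in the context $\vec x$, up to $\TT$-provable
equivalence. We use $\neg$ for the pseudocomplement in this frame, so that
$\neg\phi$ is again a geometric formula. The classifying topos is De
Morgan iff every $L_{\vec x}$ is (\cite{caramello}; see also \cite{cc},
section 2.3). Passing to a dense subtopos replaces $L_{\vec x}$ by a
quotient frame, and the quotient map preserves $\neg$. Hence the
DeMorganization is axiomatized over $\TT$ by the sequents
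$$(\top\vdash_{\vec x}\neg\psi\vee\neg\neg\psi)\ .\eqno(*)$$

We call a consistent formula $\phi$ {\em decisive\/} if for every $\psi$
we have $\phi\leq\neg\psi$ or $\phi\leq\neg\neg\psi$. Equivalently, any
two consistent formulae below $\phi$ have a consistent conjunction. If
$\phi$ is decisive, so is $\neg\neg\phi$. Let $\delta_{\vec x}$ be the
join of the decisive formulae in $L_{\vec x}$.

\begin{theorem}\label{countable}
Let $\TT$ be a geometric theory over a countable signature, with any set
of axioms.
\begin{enumerate}
\item[\rm(i)] Its DeMorganization is axiomatized over $\TT$ by the
sequents $(\top\vdash_{\vec x}\bigvee_i\neg\neg\phi_i)$, for all families
$(\phi_i)$ with dense join in $L_{\vec x}$.
\item[\rm(ii)] A model of $\TT$ in $\Set$ is a point of the
DeMorganization iff each finite tuple in it (including the empty one)
satisfies a decisive formula.
\item[\rm(iii)] If every $\delta_{\vec x}$ is dense, the DeMorganization
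is axiomatized over $\TT$ by the sequents $(\top\vdash_{\vec
x}\delta_{\vec x})$. Otherwise it does not have enough points.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Every geometric formula is equivalent to a disjunction of regular ones
(\cite{elephant}, D1.3.8). So $L_{\vec x}$ and all its quotients have
countable bases, and the stated sequents hold in the DeMorganization by
Lemma \ref{ied}. Conversely, they include the sequents $(*)$.

(ii) The condition is sufficient, since $\delta_{\vec
x}\leq\neg\psi\vee\neg\neg\psi$ for all $\psi$. Conversely, let $\vec a$
be a tuple in a point of the DeMorganization. By (i), the join of those
$\phi$ for which $\vec a$ fails to satisfy $\neg\neg\phi$ is not dense.
Its negation $\chi$ is therefore consistent, and $\vec a$ satisfies
$\neg\neg\phi$ for every consistent $\phi\leq\chi$. Given two such
formulae, $\vec a$ satisfies
$\neg\neg\phi_1\wedge\neg\neg\phi_2=\neg\neg(\phi_1\wedge\phi_2)$, so
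$\phi_1\wedge\phi_2$ is consistent. Thus $\chi$ is decisive, and $\vec a$
satisfies the decisive formula $\neg\neg\chi$.

(iii) If $\delta_{\vec x}$ is dense, (i) applied to the family of decisive
formulae yields $(\top\vdash_{\vec x}\delta_{\vec x})$; and these sequents
imply $(*)$. If some $\delta_{\vec x}$ is not dense, then
$\neg\delta_{\vec x}$ remains consistent in the DeMorganization, which is
a dense subtopos. By (ii), it is not satisfied in any point of that topos.
\end{proof}

In familiar cases the decisive formulae come from isolated types. (For the
role of isolated types in the Booleanization, see \cite{ye}, section 8.)

\begin{corollary}
Let $\TT$ be a coherent theory over a countable signature, in which every
quantifier-free formula is classically equivalent to a coherent one. Let
$T^*\supseteq\TT$ be a first-order theory with quantifier elimination,
such that every model of $\TT$ embeds in a model of $T^*$. Suppose that
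the isolated types of $T^*$ are dense in every context. Then the
DeMorganization of $\TT$ is obtained by adding, in each context, the axiom
that some quantifier-free formula isolating a type of $T^*$ holds.
\end{corollary}

\begin{proof}
Coherent formulae are preserved by embeddings. So, by the completeness
theorem, a coherent formula is consistent with $\TT$ iff it is consistent
with $T^*$. It follows that the quantifier-free formulae which isolate
types are decisive, and that their join is dense. They are also
complemented in $L_{\vec x}$, so the new axioms hold in the
DeMorganization by Theorem \ref{countable}(i). Conversely, these axioms
imply $(\top\vdash_{\vec x}\delta_{\vec x})$, and hence $(*)$.
\end{proof}

Taking $T^*$ to be the theory of algebraically closed fields, we obtain
the theorem of \cite{cj} once more. Taking real closed fields, we find
that the DeMorganization of the theory of ordered fields classifies the
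ordered fields algebraic over $\QQ$. The corollary also applies to
differential fields of characteristic zero, since the theory of
differentially closed fields is $\omega$-stable and eliminates quantifiers
\cite{marker}. The points of the DeMorganization are then the differential
fields whose finitely generated differential subfields embed in the
differential closure of $\QQ$.

The countability hypothesis in Theorem \ref{countable} cannot be omitted.
In the example at the end of section 2, the residue field $\QQ$ at $\cal
U$ is a point of the DeMorganization of the theory of fields over $A$. Any
regular sentence true in it is true in $F_{\cal U}$, and so in infinitely
many of the $\FF_p$. Such a sentence is consistent with two different
nonzero characteristics, and is not decisive.

\section{Diers Fields and the Gleason Cover}

Let $\cal F$ be the classifying topos for fields and $\cal D$ the category
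of finitely generated fields. The topos $[{\cal D},\Set]$ classifies the
`Diers fields' discussed in \cite{cj}, and it is De Morgan. The
tautological field in it defines a geometric morphism $u\colon[{\cal
D},\Set]\to{\cal F}$. Caramello and Johnstone showed that $u$ is not the
Gleason cover of $\cal F$, and asked whether it factors through that
cover. Lemma \ref{regular} turns this into a question about invariant
ultrafilters.

\begin{proposition}
The morphism $u$ does not factor through the Gleason cover of $\cal F$.
\end{proposition}

\begin{proof}
The Gleason cover $g\colon\gamma{\cal F}\to{\cal F}$ is the topos of
sheaves on the internal frame of ideals of $\Onn$ (\cite{elephant},
D4.6.8). It therefore carries a generic prime filter, which is a Boolean
homomorphism $g^*\Onn\to2$. A factorization of $u$ would give a Boolean
homomorphism $u^*\Onn\to2$ in $[{\cal D},\Set]$. Now $\cal F$ is dense in
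${\cal E}_\ZZ$, so the two toposes have the same $\Onn$, and
$$(u^*\Onn)(K)=\varinjlim_{R\to K}\Onn(R)\ ,$$
the colimit being over the objects of $\cal C$ (for $A=\ZZ$) equipped with
a homomorphism to $K$.

Take $K=\QQ(\sqrt2,\sqrt3)$, with Galois group $\Gamma$, and let $R$ be
the $\Gamma$-stable subring $\ZZ[1/6,\sqrt2,\sqrt3]$. The maximal ideals
of $R$ are the isolated points of $X(R)$, and they form a dense subset
$Y$. So $\Onn(R)$ is the power set of $Y$, by Lemma \ref{regular}. The map
$\Onn(R)\to(u^*\Onn)(K)$ is $\Gamma$-equivariant, so by naturality we
should obtain a $\Gamma$-invariant ultrafilter on $Y$.

No point of $Y$ is fixed by the whole of $\Gamma$. For if $\mathfrak m$
were, then $\Gamma$ would act faithfully on $R/{\mathfrak m}$, in which
$\sqrt2\neq-\sqrt2$ and $\sqrt3\neq-\sqrt3$. This is impossible, because
$\Gamma$ is not cyclic and $R/{\mathfrak m}$ is a finite field. Choose
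$Y_0\subseteq Y$ containing exactly one point of each orbit. The four
translates of $Y_0$ cover $Y$, so an invariant ultrafilter contains one of
them, and hence all of them. But their intersection is empty.
\end{proof}

\end{document}
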